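\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Gx}{\Gamma_\chi}
\newcommand{\Ho}{\mathring{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
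\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}

\title{Integral Representation of Hydraulic Permeability:\\ the Exact Support and the Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study the permeability $K(z)$ of a periodic array of fixed drops as a function of the viscosity ratio $z$. Bi, Ou and Zhang represented $K$ by a matrix-valued measure on $[\frac{1}{1+2E_1^2},\frac{2E_2^2}{1+2E_2^2}]$, where $E_1$ and $E_2$ are extension constants. We replace this interval by $[E_1^{-2},1-E_2^{-2}]$, for Lipschitz drops in every dimension $n\ge2$. For $C^1$ drops the measure is atomic and $K$ is meromorphic away from the single point $z=-1$. These results are optimal: for a generic smooth drop, both endpoints lie in the support and every eigenvalue of the cell problem is a singularity of $K$. We then prove the converse of the representation. Every bounded Stieltjes function with real symmetric matrix values is a uniform limit on $[0,\infty]$ of permeabilities of smooth periodic arrays, and any finite set of strictly admissible data is matched exactly. One drop per cell suffices if and only if $n\ge3$.
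\end{abstract}

Classification: 35Q35, 35B27, 76S05, 47A10

\section{Introduction}
The permeability tensor in the law of H.~Darcy relates the mean velocity of a slow flow through a porous medium to the force that drives it. For periodic pore spaces, L.~Tartar \cite{Tartar} derived this law from the Stokes system. R.~Lipton and M.~Avellaneda \cite{LA} obtained a law of the same form for the flow past fixed drops of a second fluid. The tensor in their law, the \emph{self-permeability}, is a function $K(z)$ of the ratio $z$ between the viscosities of the drops and of the host.

For composite materials, the dependence of an effective tensor on the contrast is described by an integral representation formula (IRF), which goes back to D.~Bergman \cite{Bergman}, G.~Milton \cite{Milton81}, and K.~Golden and G.~Papanicolaou \cite{GP}. O.~Bruno \cite{Bruno}, and O.~Bruno and P.~Leo \cite{BL}, showed that for separated inclusions the formula remains valid at zero and infinite contrast. C.~Bi, M.-J.~Y.~Ou and S.~Zhang \cite{BOZ} carried this theory over to the self-permeability. For $n=2,3$ and one drop per cell, of class $C^{1,1}$ or better, they proved
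\begin{equation}\label{old}
K=K^{(D)}+\int_{\frac{1}{1+2E_1^2}}^{\frac{2E_2^2}{1+2E_2^2}}\frac{s}{s+t}\,d\sigma(t),\qquad s=\frac1{z-1}.
\end{equation}
Here $K^{(D)}$ is the Darcy permeability of the array of solid inclusions, $\sigma$ is a positive matrix-valued measure, and $E_1,E_2$ are bounds for divergence-free extension out of and into the drop. Thus $K$ is analytic for $z\notin[-2E_1^2,-1/(2E_2^2)]$. The subject is surveyed by M.-J.~Y.~Ou and A.~Luger \cite{OL}, and we know of no later improvement of \eqref{old}.

Our goal is to determine where $\sigma$ is supported and which functions $K$ occur. We obtain three results, valid in every dimension $n\ge2$.
\begin{enumerate}
\item For any finite number of Lipschitz drops, $\supp\sigma\subset[E_1^{-2},1-E_2^{-2}]$, so $K$ is analytic for $z\notin[-(E_1^2-1),-1/(E_2^2-1)]$. For $C^1$ drops there is no cut at all: $K$ is meromorphic away from $z=-1$ (Theorem \ref{thm:IRF}).
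\item For a generic smooth drop, $\supp\sigma$ is the whole spectrum of the cell problem in $(0,1)$. Its minimum and maximum are exactly $E_1^{-2}$ and $1-E_2^{-2}$, with $E_1,E_2$ the best extension constants, and the poles of $K$ accumulate at $-1$ (Theorem \ref{thm:generic}).
\item If the period is not prescribed, the IRF is the only constraint on $K$. The uniform closure of the set of permeabilities is the cone of all bounded Stieltjes functions, and finite data in the interior of the admissible range are attained exactly (Theorem \ref{thm:converse}). One drop per cell suffices for $n\ge3$, but not for $n=2$ (Proposition \ref{prop:plane}).
\end{enumerate}

The first result is the counterpart for this flow problem of known facts about the Neumann--Poincar\'e operator: its description as a ratio of energies \cite{KPS}, and its compactness on $C^1$ boundaries \cite{FJR}. We prove compactness by local reflection, as is done for sign-changing coefficients in \cite{BCC}. Most of the work lies in the other two results.

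For the second, the closest work we know is that of K.~Ando, H.~Kang, Y.~Miyanishi and M.~Putinar \cite{AKMP} on generic simplicity and cyclic vectors for the Neumann--Poincar\'e operator. There a generic source point is available, whereas our forcing is fixed. We use the second variation under ripples of wavelength $k^{-1}$ and amplitude $k^{-3/2}$. This is the scale at which an impermeable wall acquires friction, as shown by J.~Casado-D\'iaz, M.~Luna-Laynez and F.~Su\'arez-Grau \cite{CLS}.

The third result is an analogue of Milton's characterization of planar conductivity functions; see \cite{Milton81}, \cite[Chapter 18]{MiltonBook} and \cite{MP}. We borrow his idea of producing one pole by a series connection and then adding poles in parallel. His laminates cannot be used here, because a drop carries no net flux. We use instead a thin film of the host carried along between two recirculating drops. The channel walls are also made of drops, in the spirit of the observation that impermeability on a fine scale forces adherence \cite{Richardson,CFS}.

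Section \ref{sec:def} fixes the definitions, and Section \ref{sec:cell} analyzes the cell problem. The three results are proved in Sections \ref{sec:IRF}, \ref{sec:generic} and \ref{sec:converse}. Throughout, $c$ and $C$ denote positive constants, except that $c$ is a vector of weights in Sections \ref{sec:cross}--\ref{sec:char}. Matrix inequalities are meant in the sense of quadratic forms.

\subsection{Definition of the self-permeability}\label{sec:def}
Let $n\ge2$, $Q=(0,1)^n$ and $\T=\R^n/\Z^n$. A \emph{microstructure} is a nonempty open set $Q_2$ with Lipschitz boundary $\Gamma$, such that $\overline{Q_2}\subset Q$ and $Q_1=\T\setminus\overline{Q_2}$ is connected. It is \emph{smooth} if $\Gamma$ is $C^\infty$. The components of $Q_2$ are the \emph{drops}, and $\bn$ is their outer normal. The viscosity is $1$ in $Q_1$ and $z$ in $Q_2$. With $e(u)=\sym Du$, put
\[
H=\{u\in H^1(\T)^n:\ \dv u=0,\ u\cdot\bn=0\text{ on }\Gamma\},\qquad (u,v)_i=\int_{Q_i}2e(u):\overline{e(v)}\,dy .
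\]
For $\xi\in\R^n$, the cell problem is to find $u\in H$ such that
\begin{equation}\label{cell}
(u,v)_1+z(u,v)_2=\int_\T\xi\cdot\bar v\,dy\qquad\text{for all }v\in H,
\end{equation}
and the self-permeability is defined by $K(z)\xi=\int_\T u\,dy$. The same array dilated to period $L$ has self-permeability $L^2K(z)$.

Let $\Ho_i$ consist of the fields in $H$ that vanish outside $Q_i$. The Darcy permeability $K^{(D)}$ is obtained by posing \eqref{cell} in $\Ho_1$. The permeability $K^{(B)}$ of the array of bubbles is obtained by taking $z=0$.

The space $H$ is the one used in \cite{OL} and in the computations of \cite{BOZ}. In the analysis of \cite{BOZ} the velocity is also required to be orthogonal to the rigid motions of $Q_2$. We omit this side condition, since it is not part of the transmission problem. Theorem \ref{thm:IRF} holds with or without it.

\section{The two-fluid cell problem}\label{sec:cell}
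\subsection{Function spaces}
We use two standard facts about a bounded connected Lipschitz domain $U$ in $\R^n$ or $\T$. The first is Korn's inequality $\norm{u}_{H^1(U)}\le C(\norm{e(u)}_{L^2(U)}+\norm{u}_{L^2(U)})$ \cite{OSY}. The second is Bogovskii's theorem: $\dv$ has a bounded right inverse from the mean-zero functions in $L^2(U)$ to $H_0^1(U)^n$ \cite[Section III.3]{Galdi}. Consequently, a field in $H^{1/2}(\Gamma)^n$ with zero flux out of each drop has a divergence-free extension to each phase.

For $u\in H$ we have
\begin{equation}\label{noflux}
\int_{Q_2}u_i\,dy=\int_\Gamma y_i\,u\cdot\bn\,dS=0 .
\end{equation}
Also $(u,v):=(u,v)_1+(u,v)_2=\int_\T Du:\overline{Dv}\,dy$ for divergence-free periodic fields. Hence $(\cdot,\cdot)$ is an inner product on $H$, and its norm $\norm{\cdot}$ is equivalent to the $H^1$ norm. We write $\norm{u}_i^2=(u,u)_i$. As in \cite{BOZ}, define a self-adjoint operator $0\le\Gx\le I$ on $H$ and a field $f_\xi\in H$ by
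\[
(\Gx u,v)=(u,v)_2,\qquad (f_\xi,v)=\int_\T\xi\cdot\bar v\,dy .
\]
Then \eqref{cell} reads $A(z)u=f_\xi$, where $A(z)=I+(z-1)\Gx$. We set
\[
\Sigma=\spec\Gx\cap(0,1).
\]

A periodic rigid motion of $Q_1$ is constant, and by \eqref{noflux} a constant field tangent to $\Gamma$ is zero. Hence $\ker(I-\Gx)=\Ho_2$. By \eqref{noflux} again, $f_\xi\perp\Ho_2$. The kernel of $\Gx$ consists of the fields that are rigid in each drop, so it contains $\Ho_1$ with finite codimension. We say that a drop \emph{can spin} if a nonzero rigid motion is tangent to its boundary, as happens for a ball. If no drop can spin, then $\ker\Gx=\Ho_1$.

\subsection{The extension constants}
Let $E_1$ be the least constant such that for every $u\in H$ there is $v\in H$ with $e(v)=e(u)$ in $Q_2$ and $\norm v\le E_1\norm u_2$. Define $E_2$ in the same way, with the phases exchanged. The norm of any extension operator is at least the corresponding constant.

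\begin{lemma}\label{lem:ends}
The constants $E_1$ and $E_2$ are finite and $\Sigma$ is compact. If $\Sigma\ne\emptyset$, then $\min\Sigma=E_1^{-2}$ and $\max\Sigma=1-E_2^{-2}$.
\end{lemma}
\begin{proof}
Restriction maps $H$ onto the space of divergence-free fields in $H^1(Q_i)^n$ that are tangent to $\Gamma$. On that space $e(\cdot)$ has closed range, by Korn's inequality and Rellich's theorem. So $u\mapsto e(u)|_{Q_i}$ has closed range on $H$, and the constants are finite by the open mapping theorem.

In the definition of $E_1$, the best $v$ is the projection of $u$ onto $(\ker\Gx)^\perp$. Therefore
\[
E_1^{-2}=\inf_{0\ne v\perp\ker\Gx}\frac{(\Gx v,v)}{\norm v^2}=\min\big(\spec\Gx\setminus\{0\}\big).
\]
The same argument applies to $E_2$ and $I-\Gx$.
\end{proof}

\subsection{Equipartition of the dissipation at a $C^1$ interface}
Let $\cH$ be the space of all divergence-free fields in $H^1(\T)^n$ modulo constants, with inner product $(\cdot,\cdot)$. It contains $H$ as a closed subspace. Let $\cM$ be the orthogonal complement of $\Ho_1\oplus\Ho_2$ in $\cH$. A field in $\cM$ minimizes $\norm\cdot_i$ among the divergence-free fields in $Q_i$ with the same trace, for $i=1,2$.

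\begin{lemma}\label{lem:compact}
Let $\Gamma$ be $C^1$ and let $u_k\rightharpoonup0$ in $\cM$. Then, uniformly in $v\in\cH$,
\[
(u_k,v)_2=\tfrac12(u_k,v)+o(1)\norm v .
\]
\end{lemma}
\begin{proof}
The Hermitian form $(u,v)_2-(u,v)_1$ vanishes for $u\in\cM$ and $v\in\Ho_1\oplus\Ho_2$. So we must show that it is compact on $\cM$. For this it suffices that $\norm{u_k}_2-\norm{u_k}_1\to0$ for every weakly null sequence with $\norm{u_k}\le1$.

\emph{Step 1: a flat interface.} Write $N_\pm(v)^2=\int_{\pm x_n>0}2|e(v)|^2$. For $g=(g',g_n)\in H^{1/2}(\R^{n-1})^n$, the Stokes solution in $x_n>0$ with trace $g$ has tangential Fourier transform
\[
\hat U^+=\big(\hat g+x_n\beta\,(-i\kappa/|\kappa|,1)\big)e^{-|\kappa|x_n},\qquad \hat p=2\beta e^{-|\kappa|x_n},\qquad\beta=|\kappa|\hat g_n-i\kappa\cdot\hat g'.
\]
Pairing $g$ with the traction gives
\[
N_+(U^+)^2=\int\Big(|\kappa||\hat g'|^2+\frac{|\kappa\cdot\hat g'|^2}{|\kappa|}+2|\kappa||\hat g_n|^2\Big)d\kappa,\qquad \norm p_{L^2}\le2N_+(U^+).
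\]
This energy is even in $g_n$. Hence the mirror image $U^-$ of the solution with data $(g',-g_n)$ is a divergence-free field in $x_n<0$ with trace $g$ and $N_-(U^-)=N_+(U^+)$. If $v\in H^1(\R^n_+)^n$ has trace $g$, testing the Stokes system with $v-U^+$ gives
\begin{equation}\label{flat}
N_-(U^-)\le N_+(v)+2\norm{\dv v}_{L^2}.
\end{equation}
The formula also shows that $\norm{U^-}_{L^2(-1<x_n<0)}\le C\norm g_{L^2}$.

\emph{Step 2: patching.} Choose representatives $u_k$ of mean zero. They tend to zero in $L^2(\T)$ and in $L^2(\Gamma)$. Fix $\eta\in(0,1)$. Take finitely many smooth functions $\zeta_j$ with $\sum\zeta_j^2\le1$, and with equality near $\Gamma$. We require that near the small set $\supp\zeta_j$, after a rotation, $Q_1=\{x_n>\gamma_j(x')\}$ with $|\nabla\gamma_j|\le\eta$ on $\R^{n-1}$.

Flatten $\zeta_ju_k|_{Q_1}$ by the shear $x_n\mapsto x_n-\gamma_j(x')$, leaving the vector components unchanged. Form $U^-$ from its trace, undo the shear, and call the result $v_{jk}$. The shear preserves volume and changes gradients by a relative amount at most $\eta$. So \eqref{flat} gives, with $C=C(n)$,
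\begin{align*}
\norm{e(v_{jk})}_{L^2}&\le\norm{\zeta_je(u_k)}_{L^2(Q_1)}+C\eta\norm{\zeta_jDu_k}_{L^2(Q_1)}+o(1),\\
\norm{\dv v_{jk}}_{L^2}&\le C\eta\norm{\zeta_jDu_k}_{L^2(Q_1)}+o(1).
\end{align*}
Moreover $v_{jk}\to0$ in $L^2(Q_2\cap\supp\zeta_j)$. The field $v_k=\sum_j\zeta_jv_{jk}$ on $Q_2$ has the same trace as $u_k$. By the Cauchy--Schwarz inequality in $j$,
\[
\norm{v_k}_2\le\norm{u_k}_1+C\eta+o(1),\qquad\norm{\dv v_k}_{L^2(Q_2)}\le C\eta+o(1).
\]
Since $\dv v_k$ has mean zero in each drop, we can remove it by Bogovskii's theorem, whose constant does not depend on $\eta$. Minimality of $u_k$ gives $\limsup(\norm{u_k}_2-\norm{u_k}_1)\le C\eta$. Now let $\eta\to0$, and repeat the argument with the phases exchanged.
\end{proof}

\section{Integral representation of permeability $K(z)$}\label{sec:IRF}
Let $M(dt)$ be the spectral measure of $\Gx$. Define $\sigma$ to be the restriction to $(0,1)$ of the matrix-valued measure $\big(M(dt)f_{\be_j},f_{\be_i}\big)$. It is real, symmetric and positive semidefinite.

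\begin{theorem}\label{thm:IRF}
For every microstructure,
\begin{equation}\label{IRF}
K(z)=K(\infty)+\int_\Sigma\frac{s}{s+t}\,d\sigma(t),\qquad s=\frac1{z-1},\qquad\Sigma\subset\Big[\frac1{E_1^2},\,1-\frac1{E_2^2}\Big].
\end{equation}
Thus $K$ is analytic on the Riemann sphere outside $\{1-1/t:t\in\Sigma\}$. We have $K(0)=K^{(B)}$ and $K(\infty)\ge K^{(D)}$, with equality if no drop can spin.

If $\Gamma$ is $C^1$, then $\Sigma\setminus\{\frac12\}$ consists of eigenvalues of finite multiplicity, which can accumulate only at $\frac12$. In that case $\sigma$ is purely atomic, and the only singularities of $K$ other than $z=-1$ are simple poles on the negative axis.
\end{theorem}
\begin{proof}
The spectral theorem gives
\[
K_{ij}(z)=(A(z)^{-1}f_{\be_j},f_{\be_i})=\int_{[0,1]}\frac{(M(dt)f_{\be_j},f_{\be_i})}{1+(z-1)t}.
\]
There is no mass at $t=1$, because $f_\xi\perp\Ho_2$. The mass at $t=0$ is the Gram matrix of the projections of the $f_{\be_i}$ onto $\ker\Gx$, while $K^{(D)}$ is the Gram matrix of their projections onto $\Ho_1$. Lemma \ref{lem:ends} locates the remaining mass. It also shows that $A(0)$ is invertible on $\Ho_2^\perp$. So \eqref{cell} is solvable at $z=0$, uniquely modulo $\Ho_2$, and $K(0)=K^{(B)}$.

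If $\Gamma$ is $C^1$, Lemma \ref{lem:compact} shows that $\Gx-\frac12$ is compact on $H\cap\cM$, which is the orthogonal complement of $\Ho_1\oplus\Ho_2$ in $H$. This gives the remaining assertions.
\end{proof}

Passing to a closed subspace of finite codimension affects neither the closed range property in Lemma \ref{lem:ends} nor the essential spectrum. So the theorem also holds under the side condition of \cite{BOZ}, with $E_1,E_2$ defined in that subspace, and then $K(\infty)=K^{(D)}$.

For later use, we note that $K$ is nonincreasing on $[0,\infty]$ and that, with real fields $u$,
\begin{equation}\label{var}
\xi\cdot K(z)\xi=\max_{u\in H}\Big(2\int_\T\xi\cdot u\,dy-\norm u_1^2-z\norm u_2^2\Big),\qquad0\le z<\infty .
\end{equation}
Restricting the maximum to $\Ho_1$ gives $\xi\cdot K^{(D)}\xi$.

\begin{lemma}\label{lem:pos}
We have $K^{(D)}>0$. If $\Gamma$ is smooth, then $f_\xi\notin\ker\Gx$ for $\xi\ne0$; that is, $\sigma(\Sigma)$ is positive definite.
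\end{lemma}
\begin{proof}
Shear flows $\psi(y_j)\be_i$, $j\ne i$, supported near $\partial Q$ belong to $\Ho_1$, and their means span $\R^n$. So $K^{(D)}>0$ and $f=f_\xi\ne0$.

Suppose that $\Gx f=0$. Then $f$ equals a rigid motion $r$ in each drop, and $-\Delta f+\nabla p=\xi$ in $Q_1$ with $p$ periodic. By regularity for the Stokes Dirichlet problem \cite[Chapter IV]{Galdi}, $f$ and $p$ are smooth on $\overline{Q_1}$. Testing with all $v\in H$ and using \eqref{noflux}, we see that the tangential part of $e(f)\bn$, taken from $Q_1$, vanishes. As $f-r$ is divergence free and vanishes on the boundary of the drop, it follows that $D(f-r)=0$ there. Hence $f\in H^2(\T)^n$. The field $\Delta f$ is divergence free, has mean zero and vanishes in $Q_2$. Extending $p$ smoothly to $\T$, we get
\[
\int_\T|\Delta f|^2=\int_\T\Delta f\cdot(\nabla p-\xi)=0 .
\]
So $f=0$, a contradiction.
\end{proof}

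\section{The exact support for a generic drop}\label{sec:generic}
In this section $Q_2$ is smooth. An eigenvalue $t\in\Sigma\setminus\{\frac12\}$ is called \emph{hidden} if $\sigma(\{t\})=0$, that is, if all its eigenfields have mean zero. A hidden eigenvalue produces no pole of $K$. We show that a generic drop has none.

\subsection{Deformation of the microstructure}\label{sec:deform}
Let $X$ be the Fr\'echet space of smooth periodic vector fields that vanish on $\partial Q$. The diffeomorphisms $\Phi=\id+V$ of $\T$ with $V\in X$ form an open subset of $\id+X$. Let $\cD$ be the component of the identity. It is a Baire space.

For $\Phi\in\cD$ put $J=\det D\Phi$. The Piola transform $\Phi_*u=(J^{-1}D\Phi\,u)\circ\Phi^{-1}$ maps $H$, $\Ho_1$ and $\Ho_2$ onto the corresponding spaces for $\Phi(Q_2)$. It preserves means, because $\int\Phi_*u=\int(u+(u\cdot\nabla)V)=\int u$. So the cell problem for $\Phi(Q_2)$ is \eqref{cell}, on the fixed space $H$ and with the same right-hand side, but with $e$ replaced by
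\begin{equation}\label{ePhi}
e^\Phi(u)=J^{1/2}\sym\big[D(J^{-1}D\Phi\,u)\,(D\Phi)^{-1}\big].
\end{equation}
We denote the resulting forms and operator by $(\cdot,\cdot)_i^\Phi$ and $\Gx^\Phi$. They depend real analytically on $V\in C^2$. So do the Riesz projections of isolated groups of eigenvalues \cite[Chapter VII]{Kato}.

The next proof uses the parameter trick of S.~Angenent \cite{Angenent}.

\begin{lemma}\label{lem:analytic}
Let $\Gamma$ be real analytic, $z_0<0$, $z_0\ne-1$, and $A(z_0)u=f_\xi$, where $\xi$ may be zero. Then the trace of $u$ is real analytic on $\Gamma$.
\end{lemma}
\begin{proof}
Let $\Psi$ be an analytic chart near a point of $\Gamma$, with $\Gamma$ corresponding to $x_n=0$. Let $\zeta$ be a cutoff equal to $1$ near the origin. For small $\theta\in\R^{n-1}$, let $\Phi_\theta$ be given in the chart by $x\mapsto x+\zeta(x)(\theta,0)$, and let it be the identity elsewhere. Then $\Phi_\theta(Q_2)=Q_2$, and $\theta\mapsto\Phi_\theta\in C^2$ is analytic. Fix a ball $U\subset Q_1$ outside the chart. The field $u_\theta=((\Phi_\theta)_*)^{-1}u$ satisfies
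\begin{equation}\label{trick}
(u_\theta,v)_1^{\Phi_\theta}+z_0(u_\theta,v)_2^{\Phi_\theta}=\int\xi\cdot\bar v\quad(v\in H),\qquad u_\theta|_U=u|_U .
\end{equation}
By Theorem \ref{thm:IRF}, $A(z_0)$ is Fredholm. A field in its kernel that vanishes on $U$ vanishes in $Q_1$ by interior analyticity. It then lies in $\Ho_2$, where $A(z_0)=z_0$, so it is zero. Hence the operator $\Lambda_\theta:H\to H\times L^2(U)^n$ defined by the left-hand sides of \eqref{trick} is bounded below for small $\theta$. Its left inverse $(\Lambda_\theta^*\Lambda_\theta)^{-1}\Lambda_\theta^*$ is analytic in $\theta$.

It follows that $u_\theta$, and hence $u\circ\Phi_\theta=J^{-1}D\Phi_\theta\,u_\theta$, is analytic in $\theta$ with values in $H^1$. So the translates of the trace $g=u\circ\Psi(\cdot,0)$ depend analytically on $\theta$ in $L^2$ of a small ball. Cauchy's estimates give $\norm{\partial^\alpha g}_{L^2}\le C^{|\alpha|+1}\alpha!$ on that ball.
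\end{proof}

\subsection{The second variation under fine ripples}
\begin{lemma}\label{lem:ripple}
Let $\Gamma$ be connected and real analytic. Let $t_0\in\Sigma\setminus\{\frac12\}$ be an eigenvalue that does not split under small deformations. Then there is $V\in X$ such that its continuation along $\id+\ep V$ fails to be hidden for some arbitrarily small values of $\ep$.
\end{lemma}
\begin{proof}
Suppose that, for every $V$, the eigenvalue is hidden for all small $\ep$. We work with real fields. Put $z_0=1-1/t_0$ and $N=\ker A(z_0)$. Let $b=(\cdot,\cdot)_2$ and $a=(\cdot,\cdot)_1+z_0b$, as forms on $\cH$. Fix $0\ne\phi\in N$ and $\xi\ne0$. Since $t_0$ is hidden, $f_\xi\perp N$. So there is $w\in H$ with $w\perp N$ and $A(z_0)w=f_\xi$.

\emph{Step 1: choice of the ripples.} The trace of $\phi$ is not identically zero, because $t_0\notin\{0,1\}$. Neither is the trace of $w$. Otherwise $w$, and hence $f_\xi$, would lie in $\Ho_1\oplus\Ho_2$. As $f_\xi\perp\Ho_2$, this would contradict Lemma \ref{lem:pos}. By Lemma \ref{lem:analytic} and the connectedness of $\Gamma$, both traces are nonzero at some point $y_0\in\Gamma$. Choose a unit tangent vector $\kappa$ at $y_0$, and rescale $\phi$, so that
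\begin{equation}\label{normalize}
\kappa\cdot\phi(y_0)=\kappa\cdot w(y_0)\ne0 .
\end{equation}
Let $d$ be the signed distance to $\Gamma$, with $\nabla d=\bn$ on $\Gamma$. Let $\beta\in C_c^\infty(-1,1)$ equal $1$ near $0$. Let $\zeta$ be a cutoff with $\zeta(y_0)=1$, supported so close to $y_0$ that the tangential part of $\kappa$ has length at least $\frac12$ on $\Gamma\cap\supp\zeta$. Set
\[
V_k=k^{-3/2}\zeta(y)\cos(k\,\kappa\cdot y)\,\beta(kd)\,\nabla d .
\]
Then $|DV_k|\le Ck^{-1/2}$ and $|D^2V_k|\le Ck^{1/2}$. Since $\int_{|d|<1/k}|u|^2\le Ck^{-1}\norm u^2$ for $u\in H$, we have $\norm{\,|D^2V_k|\,u}_{L^2}\le C\norm u$.

The field $(DV_k-\dv V_k)u$ has divergence $\tr(DV_k\,Du)$. So it differs from its divergence-free part $G_ku$ by $O(k^{-1/2})\norm u$ in $H^1$. The operators $G_k:H\to\cH$ are uniformly bounded, and $\norm{G_ku}_{L^2}\le Ck^{-1/2}\norm u$. Therefore
\begin{equation}\label{weak}
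G_ku_k\rightharpoonup0\quad\text{for every bounded sequence }u_k\in H .
\end{equation}

\emph{Step 2: the perturbation equations.} Take $\Phi=\id+\ep V_k$. We denote the Taylor coefficients of $\ep$ and $\ep^2$ by one and two primes; they depend on $k$. From \eqref{ePhi},
\[
e'(u)=e(G_ku)+O(k^{-1/2})\norm u,\qquad e''(u)=O(k^{-1/2})\norm u\qquad\text{in }L^2 .
\]
Hence $b'$ is uniformly bounded. Keeping $z_0$ fixed in $a$, we have, up to errors $O(k^{-1/2})\norm u\norm v$,
\begin{equation}\label{aprime}
a'(u,v)=a(G_ku,v)+a(u,G_kv),\qquad a''(u,v)=a(G_ku,G_kv).
\end{equation}
Since the eigenvalue does not split, the corresponding value $z(\ep)$ and the eigenspace are analytic in $\ep$. Choose the eigenfield $\phi(\ep)$ with $\phi(\ep)-\phi\perp N$. For all $v\in H$,
\begin{align}
a(\phi',v)+a'(\phi,v)+z'b(\phi,v)&=0,\label{first}\\
a(\phi'',v)+a'(\phi',v)+a''(\phi,v)+z'\big(b(\phi',v)+b'(\phi,v)\big)+z''b(\phi,v)&=0.\label{second}
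\end{align}
Now let $k\to\infty$. Taking $v=\phi$ in \eqref{first} and using \eqref{weak} and \eqref{aprime}, we get $z'\to0$. Then \eqref{first} becomes $a(\phi'+G_k\phi,v)=o(1)\norm v$ for $v\in H$.

Let $\Pi$ be the orthogonal projection of $\cH$ onto $H$, and put $g_k(u)=(I-\Pi)G_ku$. The fields $g_k(\phi)$ lie in $\cM$ and tend weakly to zero. By Lemma \ref{lem:compact},
\begin{equation}\label{half}
a(g_k(\phi),v)=\tfrac12(1+z_0)(g_k(\phi),v)+o(1)\norm v\qquad(v\in\cH).
\end{equation}
For $v\in H$ the first term on the right vanishes. So $A(z_0)(\phi'+\Pi G_k\phi)\to0$. The component of $\phi'+\Pi G_k\phi$ in the finite-dimensional space $N$ also tends to zero, by \eqref{weak} and $\phi'\perp N$. As $A(z_0)$ is invertible on $N^\perp$, we conclude that $\phi'$ is bounded and
\[
\phi'+G_k\phi=g_k(\phi)+o(1).
\]

Take $v=w$ in \eqref{second}. We have $a(\phi'',w)=\int\xi\cdot\phi''=0$, because $\phi(\ep)$ has mean zero. Also $b(\phi,w)=t_0(\phi,w)=0$. By \eqref{weak} and \eqref{aprime}, what remains is $a(\phi'+G_k\phi,G_kw)\to0$. Since $z_0\ne-1$, \eqref{half} gives
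\begin{equation}\label{orth}
(g_k(\phi),g_k(w))\to0 .
\end{equation}

\emph{Step 3: the contradiction.} The normal trace is an isomorphism from $\cH/H$ onto the mean-zero functions in $H^{1/2}(\Gamma)$ modulo the normal traces of constant fields. The latter form a finite-dimensional space, which is negligible along weakly null sequences. So for $u\in\operatorname{span}\{\phi,w\}$, the norm $\norm{g_k(u)}$ is comparable, up to $o(1)$, to the $H^{1/2}(\Gamma)$ norm of
\[
h_k=\bn\cdot DV_k\,u=-k^{-1/2}\zeta\,(\kappa\cdot u)\sin(k\,\kappa\cdot y)+k^{-3/2}(u\cdot\nabla\zeta)\cos(k\,\kappa\cdot y).
\]
The trace of $u$ is smooth. By the Riemann--Lebesgue lemma, the lower and upper limits of $k^{1/2-m}\norm{h_k}_{H^m(\Gamma)}$, $m=0,1,2$, are comparable to $\norm{\zeta\,\kappa\cdot u}_{L^2(\Gamma)}$. We apply the interpolation inequalities
\[
\norm h_{H^{1/2}}\le C\norm h_{L^2}^{1/2}\norm h_{H^1}^{1/2},\qquad\norm h_{H^1}\le C\norm h_{H^{1/2}}^{2/3}\norm h_{H^2}^{1/3}.
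\]
They give, with constants independent of $\zeta$ and $u$,
\[
c\norm{\zeta\,\kappa\cdot u}_{L^2(\Gamma)}\le\liminf\norm{g_k(u)}\le\limsup\norm{g_k(u)}\le C\norm{\zeta\,\kappa\cdot u}_{L^2(\Gamma)}.
\]
By \eqref{normalize}, if $\supp\zeta$ is small enough then $\limsup\norm{g_k(w-\phi)}<\frac12\liminf\norm{g_k(\phi)}$. This contradicts \eqref{orth}.
\end{proof}

\begin{lemma}\label{lem:rank}
For all $\Phi$ in a residual subset of $\cD$, the set $\Sigma$ of $\Phi(Q_2)$ is infinite.
\end{lemma}
\begin{proof}
Let $\mathcal F_m$ be the set of $\Phi$ for which the operator induced by $\Gx^\Phi-\frac12$ on $H/(\Ho_1\oplus\Ho_2)$ has rank at most $m$. This operator is compact and similar to a self-adjoint one. So it suffices to show that each closed set $\mathcal F_m$ has empty interior. The set is defined by the vanishing of minors, which are analytic in $\Phi$, and $\cD$ is connected. By the identity theorem it suffices to find one $\Phi\notin\mathcal F_m$.

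Pull a fin out of $Q_2$ and flatten it, so that the deformed drop meets a fixed small cube in the slab $S=\{-\delta<x_n<0\}$. Let $\psi(x')$ range over a fixed $(m+1)$-dimensional space of real test functions on the upper face of $S$. For the deformed drop, let $u\in H\cap\cM$ have trace $\psi\be_1$ on that face and zero on the rest of $\Gamma$. The half cube above $S$ does not depend on $\delta$, so $\norm u_1\le C\norm\psi_{L^2}$ uniformly in $\delta$. On the other hand, $\norm{u_n}_{L^2(S)}\le\delta\norm{e_{nn}(u)}_{L^2(S)}$, and so
\[
\norm\psi_{L^2}^2=\int_S\psi\,\partial_nu_1=\int_S\big(2e_{1n}(u)\psi+u_n\partial_1\psi\big)\le C\delta^{1/2}\norm u_2\norm\psi_{L^2}.
\]
For small $\delta$, the form $\norm u_2^2-\norm u_1^2$ is therefore positive definite on a space of dimension $m+1$.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $Q_2$ be any smooth connected microstructure. For all $\Phi$ in a residual, hence dense, subset of $\cD$, the microstructure $\Phi(Q_2)$ satisfies
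\[
\supp\sigma=\Sigma,\qquad\min\supp\sigma=\frac1{E_1^2},\qquad\max\supp\sigma=1-\frac1{E_2^2}.
\]
Its permeability has infinitely many poles, which accumulate at $z=-1$. Both $-(E_1^2-1)$ and $-1/(E_2^2-1)$ are singular points of $K$.
\end{theorem}
\begin{proof}
Both phases are connected, so $\Gamma$ is connected by the Jordan--Brouwer theorem. Let $I$ be an open interval with rational endpoints and $\bar I\subset(0,1)\setminus\{\frac12\}$. The condition $\Sigma\cap\partial I=\emptyset$ defines an open subset of $\cD$. Let $\mathcal B_I$ be its relatively closed subset on which $\Sigma\cap I\ne\emptyset$ and $\sigma(I)=0$. Every $\Phi$ with a hidden eigenvalue lies in some $\mathcal B_I$.

Suppose that $\mathcal B_I$ contains a nonempty connected open set. The total multiplicity of the eigenvalues in $I$ is constant on it. The subset on which the number of distinct eigenvalues in $I$ is largest is open, and there no eigenvalue in $I$ splits. This subset contains a $\Phi$ for which $\Phi(\Gamma)$ is real analytic, as one sees by approximating a defining function by polynomials. Lemma \ref{lem:ripple}, applied to $\Phi(Q_2)$, gives a contradiction. So each $\mathcal B_I$ is nowhere dense.

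By this and Lemma \ref{lem:rank}, for a residual set of $\Phi$ the set $\Sigma\setminus\{\frac12\}$ is infinite and each of its points is an atom of $\sigma$. Then $\frac12\in\supp\sigma$ as well. The assertions follow from Lemma \ref{lem:ends} and \eqref{IRF}.
\end{proof}

\section{The converse of the integral representation}\label{sec:converse}
Let $\cS$ be the cone of bounded Stieltjes functions
\[
F(z)=\int_{[0,\infty)}\frac{d\nu(\tau)}{1+\tau z},
\]
where $\nu$ is a finite measure with values in the real symmetric positive semidefinite $n\times n$ matrices. These functions are continuous on $[0,\infty]$, with $F(\infty)=\nu(\{0\})$. We write $\norm F_\infty$ for the supremum of $|F|$ on $[0,\infty]$. By Helly's theorem, $\cS$ is closed in this norm. The substitution $\tau=t/(1-t)$ in \eqref{IRF} shows that $L^2K\in\cS$ for every microstructure and every period $L$.

Call a function \emph{elementary} if it has the form $k\otimes k/(1+\tau z)$, where $\tau\ge0$ and $k$ is a unit vector parallel to an integer vector. Positive combinations of elementary functions are dense in $\cS$. Indeed, $\tau\mapsto(1+\tau z)^{-1}$ is a bounded continuous map from $(0,\infty)$ to $C[0,\infty]$, so $\nu$ can be replaced by finitely many atoms. Each atom is a sum of rank-one matrices, and rational directions are dense.

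We fix elementary functions $F_j=k_j\otimes k_j/(1+\tau_jz)$, $j=1,\dots,N$, and a compact set $\cP\subset(0,\infty)^N$ of weights. We shall approximate $F_c=\sum_jc_jF_j$ by permeabilities that depend continuously on $c\in\cP$. There are three small parameters, chosen in this order: the relative width $h$ of a film, the width $\ep$ of a channel, and the size $\delta$ of the grains that form the channel walls.

\subsection{The resistance of a cross-section}\label{sec:cross}
Let $\omega=(-1,1)^{n-1}$, with coordinates $x'=(x_2,\dots,x_n)$. Divide it into the film $\omega_0=\omega\cap\{|x_2|<h\}$ and the two sides $\omega_\pm=\omega\cap\{\pm x_2>h\}$. With infima over $w\in H_0^1(\omega)$, define
\begin{align*}
r&=\inf\Big\{\int_\omega|\nabla w|^2:\ \int_\omega w=1\Big\},\\
r_h(z)&=\inf\Big\{\int_{\omega_0}|\nabla w|^2+z\int_{\omega_+\cup\omega_-}|\nabla w|^2:\ \int_{\omega_0}w=1,\ \int_{\omega_\pm}w=0\Big\},\\
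\gamma&=\inf\Big\{\int_\omega|\nabla w|^2:\ \int_{\{x_2=0\}}w=1,\ \int_{\{\pm x_2>0\}}w=0\Big\}>0 .
\end{align*}
For $n=2$, the integral over $\{x_2=0\}$ means $w(0)$. Dilating the cross-section by $\lambda$ multiplies $r$ and $r_h$ by $\lambda^{-n-1}$. For $h$ so small that all $\theta_j<\frac12$, put
\[
\theta_j=\frac{4h^2r\tau_j}{\gamma},\qquad R_j(z)=(1-\theta_j)r+\theta_jr_h(z),\qquad F_c^h(z)=\sum_jc_j\frac{r}{R_j(z)}\,k_j\otimes k_j .
\]

\begin{lemma}\label{lem:cross}
For each $z\in[0,\infty)$, we have $F_c^h(z)\to F_c(z)$ as $h\to0$, uniformly in $c\in\cP$.
\end{lemma}
\begin{proof}
Let $z>0$. The number $4h^2r_h(z)$ is the infimum of the same energy under the constraints $\frac1{2h}\int_{\omega_0}w=1$ and $\int_{\omega_\pm}w=0$. These three functionals converge in $H^{-1}(\omega)$ to the three linearly independent functionals that define $\gamma$. The coefficient in the energy is uniformly elliptic and converges boundedly a.e.\ to $z$, so the associated solution operators converge strongly. Hence the Gram matrix of the three functionals in the dual energy norm converges to an invertible limit. The constrained infimum is an entry of its inverse. Thus $4h^2r_h(z)\to\gamma z$, and $R_j(z)\to r(1+\tau_jz)$. For $z=0$, use $(1-\theta_j)r\le R_j(0)\le R_j(z')$ for every $z'>0$.
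\end{proof}

\subsection{A network of channels with solid walls}
Choose distinct closed geodesics $\ell_j\subset\T$ with directions $k_j$. We take them in general position, so that they cross $\partial Q$ transversally at interior points of its faces, and are pairwise disjoint if $n\ge3$. Their intersections with one another and with $\partial Q$ are the \emph{vertices}. These cut the geodesics into \emph{edges}. Fix an orthonormal frame along each $\ell_j$. Near an edge $\alpha\subset\ell_j$ we use the corresponding coordinates $(x_1,x')$, in which $\alpha=(0,|\alpha|)\times\{0\}$.

Let $T$ be the union of the tubes $T_j=\ell_j+\ep\omega$. Let $I'_\alpha$ be the middle interval of $\alpha$, of length $\theta_j|\alpha|$. In the tube we place the two \emph{boxes} $I'_\alpha\times\ep\omega_\pm$; there are none if $\tau_j=0$. Each box has an \emph{inner face} $x_2=\pm\ep h$ and an \emph{outer face} $x_2=\pm\ep$. Let $\mu=z$ in the boxes and $\mu=1$ elsewhere. Let $H_T$ be the space of real divergence-free fields in $H^1(\T)^n$ that vanish outside $T$ and are tangent to the boundary of each box.

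The weights $c$ are introduced by changing the widths of the tubes. Define $\rho_j=\rho_j(c)$ by $|\ell_j|\rho_j^{n+1}=rc_j$. Fix $M_1\ge\sqrt n\max_{j,c}\max(1,\rho_j)$. Then fix $M_2$ so large that, for small $\ep$, the closed cylinders
\[
[(M_2-1)\ep,\,|\alpha|-(M_2-1)\ep]\times\{|x'|\le2M_1\ep\}
\]
are disjoint, lie in $Q$, and meet $T$ only along their own edges. Put $I_\alpha=(M_2\ep,|\alpha|-M_2\ep)$. Let $\zeta_\alpha$ be a cutoff supported in the cylinder, equal to $1$ on $I_\alpha\times\{|x'|\le M_1\ep\}$, with derivatives of order $m$ bounded by $C\ep^{-m}$. Let $\Phi_c\in\cD$ be the time-one flow of the vector field $\sum_\alpha(\log\rho_j)\,\zeta_\alpha\,(0,x')$. It depends smoothly on $c$, and
\begin{equation}\label{Phic}
\Phi_c(x_1,x')=(x_1,\rho_jx')\ \text{ on }I_\alpha\times\ep\omega,\qquad|(D\Phi_c)^{\pm1}|\le C,\qquad|D^2\Phi_c|\le C/\ep .
\end{equation}
For $u\in H_T$ set
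\[
\cJ_{c,\xi}(u)=2\int_\T\xi\cdot u-\int_\T2\mu\,|e^{\Phi_c}(u)|^2 .
\]
Call $u\in H_T$ \emph{regular} if it is smooth, has compact support in $T$, and its support meets the boundary of each box only in the interior of the inner face.

\begin{lemma}\label{lem:network}
Fix $h$, $z\in[0,\infty)$ and $\eta>0$. For all small $\ep$ there are regular fields $u_1,\dots,u_N$ such that the following hold for all $c\in\cP$ and $|\xi|=1$.
\begin{enumerate}
\item[(a)] Every $u\in H_T$ satisfies $\cJ_{c,\xi}(u)\le\ep^{n+1}(\xi\cdot F_c^h(z)\xi+\eta)$.
\item[(b)] Some linear combination $u$ of the $u_j$ satisfies $\cJ_{c,\xi}(u)\ge\ep^{n+1}(\xi\cdot F_c^h(z)\xi-\eta)$.
\item[(c)] The $u_j$ with $\tau_j=0$ vanish on all boxes, and some linear combination $u$ of them satisfies $\cJ_{c,\xi}(u)\ge\ep^{n+1}(\xi\cdot F_c(\infty)\xi-\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\lambda_j=\ep\rho_j$, and call $I_\alpha\times\lambda_j\omega$ the \emph{core} of the edge $\alpha\subset\ell_j$. Constants in this proof do not depend on $\ep$, $c$ or $\xi$.

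(a) Let $v=(\Phi_c)_*u$, and transport $\mu$ by $\Phi_c$. We have $2|e(v)|^2=|Dv|^2+\tr((Dv)^2)$, and the last term has integral zero over $\T$. It also has integral zero over each dilated box. Indeed, $v$ is tangent to the faces, so reflection in them extends $v$ from the box to a periodic divergence-free $H^1$ field. Hence the energy in $\cJ_{c,\xi}(u)$ equals $\cE=\int\mu|Dv|^2$.

The flux $q_\alpha$ of $v$ through a cross-section of a core does not depend on $x_1$, and the flux through a cross-section of a box is zero. We apply the definitions of $r$ and $r_h$ to $v_1(x_1,\cdot)$. Since $R_j\ge r/2$, this gives
\begin{equation}\label{energy}
\cE\ge(1-C\ep)\sum_\alpha|\alpha|\,R_j(z)\,\lambda_j^{-n-1}q_\alpha^2 .
\end{equation}

The part of $\Phi_c(T)$ outside the cores, and the end faces of the cores, lie in balls of radius $C\ep$ about the vertices. These balls meet no box. If $C$ is large, $v$ vanishes on half of each ball. The Poincar\'e and trace inequalities in these balls give
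\[
\int_{\text{balls}}|v|+\ep\int_{\text{end faces}}|v|\le C\ep^{n/2+1}\cE^{1/2}\le\tfrac12\ep^{1/2}\cE+C\ep^{n+3/2}.
\]
Over a core, the integral of $v_1$ is $|I_\alpha|q_\alpha$. For $i\ge2$, the integral of $v_i=\dv(x_iv)$ equals the integral of $x_i\,v\cdot\bn$ over the end faces. Therefore
\[
\cJ_{c,\xi}(u)\le2\sum_\alpha|\alpha|\,|q_\alpha|\,|\xi\cdot k_j|-(1-C\ep^{1/2})\cE+C\ep^{n+3/2}.
\]
Insert \eqref{energy} and maximize over each $q_\alpha$. The claim follows, because
\[
\sum_j\frac{|\ell_j|\lambda_j^{n+1}(\xi\cdot k_j)^2}{R_j(z)}=\ep^{n+1}\,\xi\cdot F_c^h(z)\xi .
\]

(b) Choose $w_1,w_2\in C_c^\infty(\omega)$ that satisfy the constraints in the definitions of $r$ and $r_h(z)$, respectively, and whose energies exceed the infima by less than $\eta'$. Choose $w_0\in C_c^\infty(\omega_0)$ with integral $1$. There are $W_1,W_2\in C_c^\infty(\omega)^{n-1}$ with
\[
\dv W_i=w_i-w_0,\qquad W_2\cdot\be_2=0\ \text{ on }x_2=\pm h .
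\]
To construct them, let $\bar g(x_2)$ be the integral of $w_i-w_0$ over $x''=(x_3,\dots,x_n)$, and let $\beta(x'')$ be a bump of integral $1$. Take $W_i\cdot\be_2=\beta\int_{-1}^{x_2}\bar g$. For $i=2$ this vanishes at $x_2=\pm h$, by the constraints on $w_2$. The remainder $w_i-w_0-\beta\bar g$ has mean zero in $x''$, and it is treated in the same way, one variable at a time.

Let $\psi_1,\psi_2$ be cutoffs on $\ell_j$, compactly supported outside $\bigcup\overline{I'_\alpha}$ and inside $\bigcup I'_\alpha$, respectively. Each equals $1$ on its set except within distance $\ep$ of the endpoints, and $|\psi_i^{(m)}|\le C\ep^{-m}$. In $T_j$ define
\[
u_j=\ep^{1-n}\Big(w_0+\sum_{i=1}^2\psi_i(x_1)(w_i-w_0),\ -\ep\sum_{i=1}^2\psi_i'(x_1)W_i\Big),
\]
with the profiles evaluated at $x'/\ep$. This field is divergence free and regular, and its mean is $|\ell_j|k_j$.

By \eqref{Phic}, $|D((\Phi_c)_*u_j)|\le C\ep^{-n}$. Outside a set of volume $O(\ep^n)$, around the vertices and the ends of the boxes, these fields have disjoint supports. There they are the unidirectional flows $\lambda_j^{1-n}w_i(x'/\lambda_j)k_j$, with $i=2$ along the boxes and $i=1$ elsewhere. Take $u=\sum q_ju_j$ with $q_j=\lambda_j^{n+1}\,\xi\cdot k_j/R_j(z)$. Then
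\[
\cJ_{c,\xi}(u)\ge\sum_j|\ell_j|\Big(2q_j\,\xi\cdot k_j-q_j^2\lambda_j^{-n-1}(R_j(z)+\eta')\Big)-C\ep^{n+2}.
\]
This proves (b), if we choose first $\eta'$ and then $\ep$ small.

(c) Repeat the last computation with only the indices for which $\tau_j=0$. For these $R_j=r$, and $T_j$ meets no box.
\end{proof}

\subsection{Replacement of the walls by drops}
Fix $h$, $\ep$ and a volume fraction $\varphi\in(0,1)$. Let $G$ be a cube with smoothly rounded edges, concentric with $Q$, such that $\bar G\subset Q$ and $|G|=\varphi$. For $\delta^{-1}\in\mathbb N$, divide $Q$ into cells of side $\delta$, and keep those whose closures do not meet $\bar T$. If $n\ge3$, then $Q\setminus\bar T$ is connected. In that case we keep only those cells that are linked through common faces to a cell containing a fixed point of $Q\setminus\bar T$. In all dimensions, each compact subset of $Q\setminus\bar T$ is covered by kept cells when $\delta$ is small.

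The smooth microstructure $Q_2^\delta$ is built as follows.
\begin{enumerate}
\item Each kept cell receives a \emph{grain}, which is a copy of $\delta G$.
\item Each box is rounded off within distance $\delta$ of its $(n-2)$-dimensional faces, and is filled with the second fluid.
\item If $n\ge3$, the grains of any two kept cells with a common face inside $Q$ are joined by a thin smooth \emph{neck} along the segment between their centers. All necks are scaled copies of one fixed shape. The center of the outer face of each box is also joined to a grain by a thin smooth tube outside $T$, whose diameter tends to zero with $\delta$.
\end{enumerate}
The host phase $Q_1^\delta$ is connected, and $Q_2^\delta$ is connected if $n\ge3$. Call a kept cell \emph{standard} if it meets none of the tubes leading to the boxes. The host part of a standard cell is a scaled copy of one of finitely many connected Lipschitz domains $Y$. The boundary of each $Y$ contains flat pieces of all $2n$ faces of $G$.

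Let $K_c^\delta$ be the permeability of $\Phi_c(Q_2^\delta)$.

\begin{lemma}\label{lem:walls}
For small $\delta$ and all $c\in\cP$, no drop of $\Phi_c(Q_2^\delta)$ can spin. If $z\in[0,\infty)$, $\delta\to0$, $c_\delta\to c$ in $\cP$ and $\xi_\delta\to\xi$, then
\[
\limsup\xi_\delta\cdot K_{c_\delta}^\delta(z)\xi_\delta\le\sup_{H_T}\cJ_{c,\xi}.
\]
\end{lemma}
\begin{proof}
Constants in this proof may depend on $h$ and $\ep$, but not on $\delta$ or $c$.

\emph{Step 1: a cell inequality.} An affine field that is tangent to flat pieces of all $2n$ faces of a box is zero, since its $i$th component vanishes on two parallel hyperplanes. Let $B$ be an invertible matrix. Korn's inequality in $BY$ and compactness then give
\[
\norm v_{H^1(Y)}\le C\norm{\sym(B\,Dv\,B^{-1})}_{L^2(Y)}
\]
for all $v$ tangent to those flat pieces. The constant is locally uniform in $B$. On a cell, $J^{1/2}e^{\Phi_c}(u)=\sym(B\,Du\,B^{-1})+O(\delta|Du|+|u|)$, where $B$ is the value of $D\Phi_c$ at the center. We rescale and absorb the error. For small $\delta$ and $u$ tangent to the interface, we get
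\begin{equation}\label{cellKorn}
\norm{Du}_{L^2(Y_\delta)}+\delta^{-1}\norm u_{L^2(Y_\delta)}\le C\norm{e^{\Phi_c}(u)}_{L^2(Y_\delta)}
\end{equation}
on the host part $Y_\delta$ of every standard cell. The same inequality holds on its grain. Each drop either contains such a grain or is a rounded box, on which $\Phi_c$ is linear. So no drop can spin.

\emph{Step 2: compactness.} Let $u_\delta$ be the maximizer in \eqref{var} for $\Phi_{c_\delta}(Q_2^\delta)$, pulled back to $Q_2^\delta$. Its energy is $\cE_\delta=\int\xi_\delta\cdot u_\delta=\xi_\delta\cdot K^\delta_{c_\delta}(z)\xi_\delta$. Enlarge each box by moving its outer face to $x_2=\pm2\ep$. Let $\Omega\subset\T$ be the complement of the closed enlarged boxes. It is a fixed connected Lipschitz domain containing $\partial Q$. For small $\delta$, every kept cell that meets $\Omega$ is standard.

Let $Z_\delta\supset T$ consist of $\partial Q$ and the points outside the closed kept cells. The grains and necks lie at distance at least $\delta/C$ from $Z_\delta$. Choose a cutoff $\vartheta_\delta$ with $|\nabla\vartheta_\delta|\le C/\delta$ that equals $1$ on $Z_\delta$. We require it to vanish on the grains and necks, and at distance more than $\delta$ from $Z_\delta$. Within $\Omega$, it then vanishes on the second fluid. So \eqref{cellKorn} gives, even if $z=0$,
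\[
\norm{e^{\Phi_{c_\delta}}(\vartheta_\delta u_\delta)}_{L^2(\Omega)}\le C\cE_\delta^{1/2}.
\]
For small $\delta$, the cutoff vanishes on any given compact subset of $Q\setminus\bar T$, and in particular on a fixed ball in $\Omega$. Korn's inequality in $\Phi_c(\Omega)$ therefore gives $\norm{\vartheta_\delta u_\delta}_{H^1(\Omega)}\le C\cE_\delta^{1/2}$. The $i$th component of $\int_\T u_\delta$ is the flux through the face $y_i=0$ of $Q$, where $\vartheta_\delta=1$. Hence $\cE_\delta\le C\cE_\delta^{1/2}$, so the energies and the means are bounded.

\emph{Step 3: the limit.} We pass to subsequences. Let first $z>0$. Then $u_\delta$ is bounded in $H^1(\T)^n$, and it converges to some $u$ weakly in $H^1$ and strongly in $L^2$. The host occupies a fixed proportion of each standard cell, so \eqref{cellKorn} shows that $u=0$ outside $T$. The flat parts of the rounded boxes exhaust the faces, so $u$ is tangent to the boxes. Thus $u\in H_T$.

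Now let $z=0$, and let $u$ be the weak limit of $\vartheta_\delta u_\delta$ in $H^1(\Omega)^n$. It vanishes outside $T$. It is divergence free, and it is tangent to the box faces that lie inside $T$. Extend it by zero to the parts added to the boxes. Its trace on each box is then tangential, so it has a divergence-free extension into the box. Again $u\in H_T$.

In both cases $\int u_\delta\to\int u$, because the fluxes through the faces of $Q$ converge. The energy in $T\cap\Omega$ is weakly lower semicontinuous. If $z>0$, so is the energy on compact subsets of the boxes. Hence $\limsup\cE_\delta=\limsup\big(2\int\xi_\delta\cdot u_\delta-\cE_\delta\big)\le\cJ_{c,\xi}(u)$.
\end{proof}

\subsection{Characterization of the permeability functions}\label{sec:char}
\begin{proposition}\label{prop:family}
Let $\eta>0$. The parameters above can be chosen so that, with $L^2=\ep^{-n-1}$ and for all $c\in\cP$,
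\[
\norm{L^2K_c^\delta-F_c}_\infty\le4\eta,\qquad\big|\,|\Phi_c(Q_2^\delta)|-\varphi\,\big|\le\eta .
\]
\end{proposition}
\begin{proof}
Choose $0=z_0<z_1<\dots<z_{m+1}=\infty$ such that $|F_c(z_i)-F_c(z_{i+1})|\le\eta$ for all $i$ and $c$. By Lemma \ref{lem:cross}, choose $h$ with $|F_c^h(z_i)-F_c(z_i)|\le\eta$ for $i\le m$. Then choose $\ep$ so that Lemma \ref{lem:network} holds at $z_0,\dots,z_m$. Lemmas \ref{lem:network}(a) and \ref{lem:walls}, together with the compactness of $\cP$ and of the unit sphere, give
\[
L^2K_c^\delta(z_i)\le F_c(z_i)+3\eta I\qquad(0\le i\le m)
\]
for small $\delta$ and all $c$.

For small $\delta$, the finitely many regular fields of Lemma \ref{lem:network} belong to the space $H$ of $Q_2^\delta$, and on their supports the viscosity equals $\mu$ almost everywhere. Those in part (c) belong to $\Ho_1$. So \eqref{var} gives
\[
L^2K_c^\delta(z_i)\ge F_c(z_i)-2\eta I\qquad(1\le i\le m+1).
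\]
Both $K_c^\delta$ and $F_c$ are nonincreasing, so the first assertion follows.

The set $T$ and the cylinders on which $\Phi_c\ne\id$ have volume $O(\ep^{n-1})$. The kept cells fill the rest of $Q$ as $\delta\to0$. So the second assertion holds if the necks are thin and $\ep$ and $\delta$ are small.
\end{proof}

A \emph{data map} $\cL$ assigns to $F\in\cS$ a finite list of values at points of $[0,\infty]$, and of values or derivatives at points of $\C\setminus(-\infty,0]$. This includes any finite number of moments of the measure in the IRF. The image $\cL(\cS)$ is a finite-dimensional convex cone. It describes all bounds on these data that follow from the Stieltjes property.

\begin{theorem}\label{thm:converse}
Let $n\ge2$, $F\in\cS$, $\varphi\in(0,1)$ and $\eta>0$. There are a smooth microstructure $Q_2$ and a period $L$ such that
\[
\norm{L^2K-F}_\infty<\eta,\qquad\big||Q_2|-\varphi\big|<\eta,\qquad K(\infty)=K^{(D)},
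\]
and $Q_2$ is connected if $n\ge3$. Thus the uniform closure of the set of all permeabilities $L^2K$ is exactly $\cS$.

If $\cL$ is a data map and $\cL(F)$ lies in the relative interior of $\cL(\cS)$, then we can require in addition that $\cL(L^2K)=\cL(F)$.
\end{theorem}
\begin{proof}
The first part follows from the density of the functions $F_c$, Proposition \ref{prop:family} and Lemma \ref{lem:walls}.

For the second part, note that a bounded subset of $\cS$ is a normal family on $\C\setminus(-\infty,0]$. By Vitali's theorem, $\cL$ is uniformly continuous on such a set with respect to $\norm\cdot_\infty$. Let $m$ be the dimension of the real span of $\cL(\cS)$. Choose $F^0,\dots,F^m\in\cS$ whose data are the vertices of an $m$-simplex with $\cL(F)$ in its interior. Replacing $F^i$ by $(1-\theta)F+\theta F^i$ with small $\theta>0$, we may assume that $\norm{F^i-F}_\infty<\eta/2$. After a small perturbation, $F^i=F_{c^i}$ for one common list of elementary functions and strictly positive weights $c^i$.

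Let $\cP$ be the convex hull of the $c^i$. The map $c\mapsto\cL(F_c)$ is an affine bijection of $\cP$ onto a simplex $\Delta$ with $\cL(F)$ in its interior. Let $x\mapsto c(x)$ be its inverse. Apply Proposition \ref{prop:family} with a much smaller tolerance.

The data $\cL(L^2K_c^\delta)$ are continuous in $c$. Indeed, by Section \ref{sec:deform} they come from continuous families of invertible forms on fixed spaces. These spaces are $H$ for $z\in\C\setminus(-\infty,0]$, $H/\Ho_2$ for $z=0$, and $\Ho_1$ for $z=\infty$. So, for a small enough tolerance,
\[
x\longmapsto\cL(F)+x-\cL\big(L^2K^\delta_{c(x)}\big)
\]
is a continuous map of $\Delta$ into itself. Brouwer's theorem gives a fixed point $x$, and $\Phi_{c(x)}(Q_2^\delta)$ is the required microstructure.
\end{proof}

\begin{corollary}
Fix $z_0\in(0,\infty)$. Three real symmetric matrices $K_1,K_2,K_3$ are the solid, two-fluid and bubble permeabilities $L^2K^{(D)}$, $L^2K(z_0)$, $L^2K^{(B)}$ of one smooth periodic array if and only if $0<K_1<K_2<K_3$.
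\end{corollary}
\begin{proof}
Necessity follows from \eqref{IRF} and Lemma \ref{lem:pos}. For sufficiency, let $\cL(F)=(F(\infty),F(z_0),F(0))$. The data of $(1+\tau z)^{-1}$ are $(1,1,1)$ for $\tau=0$. They tend to $(0,1,1)$ as $\tau\downarrow0$, and to $(0,0,1)$ as $\tau\to\infty$. So the closure of the convex set $\cL(\cS)$ is $\{0\le K_1\le K_2\le K_3\}$, and its interior is given by the strict inequalities. Now apply Theorem \ref{thm:converse}.
\end{proof}

\subsection{One drop per cell in the plane}
The restriction to $n\ge3$ for connectedness in Theorem \ref{thm:converse} is necessary.

\begin{proposition}\label{prop:plane}
Let $n=2$ and $q_0=(1,\sqrt2)$. There is an absolute constant $C$ such that, for every connected $Q_2$, the matrix $R=(K^{(D)})^{-1}$ satisfies $|R|\le C\,q_0\cdot Rq_0$. Consequently, the constant function $q_0\otimes q_0\in\cS$ is not a uniform limit of permeabilities $L^2K$ with connected $Q_2$.
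\end{proposition}
\begin{proof}
We have $q\cdot Rq=\min\{\norm u^2:u\in\Ho_1,\ \int u=q\}$. In terms of stream functions, this is the minimum of $\int_Q|D^2\psi|^2$ over all $\psi$ such that $\psi-q^\perp\cdot y$ is periodic and $\psi=q^\perp\cdot m$ on $Q_2+m$, $m\in\Z^2$.

We use the following form of the Poincar\'e inequality, for $p=\frac32$ and $p=2$. If $v$ vanishes on a connected open subset of diameter at least $c\rho$ of a disc of radius $\rho$, then $\norm v_{L^p}\le C\rho\norm{\nabla v}_{L^p}$ on that disc. It holds because a fixed proportion of the chords in some direction meet the zero set.

Suppose first that $\rho=\operatorname{diam}Q_2<\frac14$. Put the origin in $Q_2$. Multiplying $q^\perp\cdot y$ by a smooth logarithmic cutoff between the radii $\rho$ and $\frac12$ gives $|R|\le C/\log(1/\rho)$. Conversely, let $u\in\Ho_1$. Its average over the disc of radius $\rho$ is at most $C\norm u$. Comparing averages over dyadic annuli gives $|\int u|^2\le C\log(1/\rho)\norm u^2$. So $R\ge cI/\log(1/\rho)$, and the inequality follows.

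Now let $\operatorname{diam}Q_2\ge\frac14$. Let $d_m$ be the distance to $Q_2+m$, and let $d=\min_md_m\le\sqrt2$. Let $Z$ be the set of points at which $d_m<3d$ for at least two indices $m$. Any two such indices differ by at most an absolute constant. Regularized distances provide a partition of unity $\beta_m=\beta_0(\cdot-m)$ with $|D^2\beta_m|\le Cd^{-2}$, where $\beta_m$ equals $1$ near $\overline{Q_2}+m$ and is otherwise supported in $\{d_m<3d\}$. Testing with $\sum_m(q^\perp\cdot m)\beta_m$ gives
\[
|R|\le C\int_{Z\cap Q}d^{-4}.
\]

Let $\psi$ be the minimizer for $q_0$, and let $y\in Z$. The disc $U$ of radius $4d(y)$ about $y$ contains connected pieces of two different drops, each of diameter at least $c\,d(y)$. On these pieces $\nabla\psi=0$. The two values of $\psi$ differ by at least $c$, because $\sqrt2$ is irrational. Applying the Poincar\'e inequality to $\psi$ minus each of these values, and then to $\nabla\psi$, gives
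\[
d(y)^{-2}\le C\Big(\frac1{|U|}\int_U|D^2\psi|^{3/2}\Big)^{2/3}.
\]
The Hardy--Littlewood maximal theorem in $L^{4/3}(\T)$ now yields $\int_{Z\cap Q}d^{-4}\le C\int_Q|D^2\psi|^2=C\,q_0\cdot Rq_0$.

Finally, suppose that $L^2K(\infty)\to q_0\otimes q_0$ along a sequence of connected microstructures. A planar drop that can spin is a disc, and then $K(\infty)$ is a multiple of $I$ by symmetry. So eventually $K(\infty)=K^{(D)}$. But then $R/|R|$ tends to the orthogonal projection onto $q_0^\perp$, which contradicts the inequality.
\end{proof}

\section{Conclusion and future work}
The measure in the IRF of the self-permeability lies in $[E_1^{-2},1-E_2^{-2}]$, and for a generic smooth drop no smaller interval contains it. For $C^1$ interfaces the measure is a sum of atoms, which can accumulate only at $\frac12$. Conversely, every bounded Stieltjes function is approximated by permeabilities, at volume fractions arbitrarily close to any given one. So a bound on $K$ that is valid for all periods and is preserved under limits cannot improve on the Stieltjes property by using the volume fraction alone. Better bounds need further geometric information, such as a length scale or the constants $E_1$ and $E_2$.

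Several questions are left open. We have not described $\Sigma$ for drops with corners, or proved Theorem \ref{thm:generic} for several drops per cell. We have not decided in general which data on the boundary of $\cL(\cS)$ are attained. In view of Proposition \ref{prop:plane}, it also remains to characterize the permeabilities of planar arrays with one drop per cell.

\begin{thebibliography}{99}
\bibitem{AKMP} K.~Ando, H.~Kang, Y.~Miyanishi and M.~Putinar, Generic properties of the Neumann--Poincar\'e operator: simplicity of eigenvalues and cyclic vectors, arXiv:2312.11916.
\bibitem{Angenent} S.~Angenent, Nonlinear analytic semiflows, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.
\bibitem{Bergman} D.~J.~Bergman, The dielectric constant of a composite material---a problem in classical physics, \emph{Phys. Rep.} 43 (1978), 377--407.
\bibitem{BOZ} C.~Bi, M.-J.~Y.~Ou and S.~Zhang, Integral representation of hydraulic permeability, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 153 (2023), 907--936; arXiv:2101.11862.
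\bibitem{BCC} A.-S.~Bonnet-Ben Dhia, L.~Chesnel and P.~Ciarlet~Jr., T-coercivity for scalar interface problems between dielectrics and metamaterials, \emph{ESAIM Math. Model. Numer. Anal.} 46 (2012), 1363--1387.
\bibitem{Bruno} O.~P.~Bruno, The effective conductivity of strongly heterogeneous composites, \emph{Proc. Roy. Soc. London Ser. A} 433 (1991), 353--381.
\bibitem{BL} O.~P.~Bruno and P.~H.~Leo, On the stiffness of materials containing a disordered array of microscopic holes or hard inclusions, \emph{Arch. Rational Mech. Anal.} 121 (1993), 303--338.
\bibitem{CFS} J.~Casado-D\'iaz, E.~Fern\'andez-Cara and J.~Simon, Why viscous fluids adhere to rugose walls: a mathematical explanation, \emph{J. Differential Equations} 189 (2003), 526--537.
\bibitem{CLS} J.~Casado-D\'iaz, M.~Luna-Laynez and F.~J.~Su\'arez-Grau, Asymptotic behavior of a viscous fluid with slip boundary conditions on a slightly rough wall, \emph{Math. Models Methods Appl. Sci.} 20 (2010), 121--156.
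\bibitem{FJR} E.~B.~Fabes, M.~Jodeit~Jr. and N.~M.~Rivi\`ere, Potential techniques for boundary value problems on $C^1$-domains, \emph{Acta Math.} 141 (1978), 165--186.
\bibitem{Galdi} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.
\bibitem{GP} K.~Golden and G.~Papanicolaou, Bounds for effective parameters of heterogeneous media by analytic continuation, \emph{Comm. Math. Phys.} 90 (1983), 473--491.
\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{KPS} D.~Khavinson, M.~Putinar and H.~S.~Shapiro, Poincar\'e's variational problem in potential theory, \emph{Arch. Ration. Mech. Anal.} 185 (2007), 143--184.
\bibitem{LA} R.~Lipton and M.~Avellaneda, Darcy's law for slow viscous flow past a stationary array of bubbles, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 114 (1990), 71--79.
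\bibitem{Milton81} G.~W.~Milton, Bounds on the transport and optical properties of a two-component composite material, \emph{J. Appl. Phys.} 52 (1981), 5294--5304.
\bibitem{MiltonBook} G.~W.~Milton, \emph{The Theory of Composites}, Cambridge University Press, 2002.
\bibitem{MP} G.~W.~Milton and M.~Putinar, A theory of composites perspective on matrix valued Stieltjes functions, arXiv:2206.02926.
\bibitem{OSY} O.~A.~Oleinik, A.~S.~Shamaev and G.~A.~Yosifian, \emph{Mathematical Problems in Elasticity and Homogenization}, North-Holland, 1992.
\bibitem{OL} M.-J.~Y.~Ou and A.~Luger, On applications of Herglotz--Nevanlinna functions in material sciences, II: extended applications and generalized theory, arXiv:2202.13246.
\bibitem{Richardson} S.~Richardson, On the no-slip boundary condition, \emph{J. Fluid Mech.} 59 (1973), 707--719.
\bibitem{Tartar} L.~Tartar, Incompressible fluid flow in a porous medium: convergence of the homogenization process, appendix to E.~Sanchez-Palencia, \emph{Non-Homogeneous Media and Vibration Theory}, Lecture Notes in Physics 127, Springer, 1980.
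\end{thebibliography}

\end{document}
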